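\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem{df}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{An elementary proof of Schlenker's rigidity criterion\\
for non-convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker showed that a polyhedron in $\R^3$, convex or not, is
infinitesimally rigid if it can be cut into convex cells, using only its own
vertices, so that some solid ellipsoid meets every edge of every cell and
avoids the vertices. We give a short, self-contained proof by linear algebra.
The main point is that a $6\times 6$ matrix attached to a hyperideal simplex is
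positive definite. Completing four squares shows that five of its eigenvalues
are positive, and the sign of its determinant takes care of the sixth.

\bigskip

\begin{center} {\bf R\'esum\'e} \end{center}

Nous d\'emontrons par l'alg\`ebre lin\'eaire le crit\`ere de rigidit\'e
infinit\'esimale de Schlenker pour les poly\`edres non convexes. Il s'agit de
voir qu'une matrice d'ordre six est d\'efinie positive~: une somme de carr\'es
fournit cinq valeurs propres positives, et le signe du d\'eterminant donne la
derni\`ere.
\end{abstract}

\bigskip

This note concerns first-order deformations of polyhedral spheres in $\R^3$
which are embedded but need not be convex. We begin with the vocabulary.

\begin{df}
A {\bf polyhedron} $P$ is a finite simplicial complex in $\R^3$ homeomorphic to
$S^2$. An {\bf isometric deformation} of $P$ assigns a vector $v_i\in\R^3$ to
each vertex $x_i$, so that $(x_i-x_j)\cdot(v_i-v_j)=0$ for every edge $ij$. We
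say that $P$ is {\bf infinitesimally rigid} if every isometric deformation is
the restriction of a Killing field.
\end{df}

Convex polyhedra are rigid by the work of Legendre and Cauchy \cite{cauchy},
and infinitesimally rigid by a theorem of Dehn \cite{dehn}. Without convexity
both statements fail, and Connelly \cite{connelly} even constructed an embedded
polyhedron which flexes. In 2003, Schlenker \cite{rcnp} found a condition which
can replace convexity. His result led to the conjecture that it suffices for
$P$ to have its vertices in convex position and to be decomposable without new
vertices. This was proved under additional hypotheses in \cite{CS,star,IS}.

Our aim is a simpler proof of the criterion of \cite{rcnp}. As in that paper,
decompositions are taken face to face.

\begin{df}
Let $\Omega$ be the compact domain bounded by $P$. A {\bf cellulation} of $P$
is a finite family of 3-dimensional convex polytopes, the {\bf cells}, with
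union $\Omega$, such that any two are disjoint or meet in a common vertex, edge
or face, and whose vertices are the vertices of $P$.
\end{df}

\begin{thmA}[Schlenker]
A polyhedron which is inscribed in an ellipsoid and has a cellulation is
infinitesimally rigid.
\end{thmA}

\begin{thmB}[Schlenker]
Suppose that a polyhedron $P$ has a cellulation, and that some solid ellipsoid
meets every edge of every cell while containing none of the vertices. Then $P$
is infinitesimally rigid.
\end{thmB}

To deduce theorem A, shrink the circumscribed ellipsoid a little. It then
misses the vertices and still meets every segment joining two of them.

For theorem B we use hyperbolic lengths and angles, but we need only their
definitions. Let $B$ be the open unit ball of $\R^3$, and give $\R^4$ the
Minkowski form $\langle (x,s),(y,t)\rangle=x\cdot y-st$.

\begin{df}
A {\bf hyperideal triangulation} is a finite simplicial complex in $\R^3$,
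consisting of 3-simplices and their faces, whose vertices lie outside
$\overline B$ and whose edges all meet $B$. A {\bf boundary edge} is an edge of
a triangle which belongs to only one 3-simplex.
\end{df}

We represent a vertex $x_i$ by the unit vector
$$ p_i=(x_i,1)/r_i~,\qquad r_i=\sqrt{|x_i|^2-1}~. $$
If $ij$ is an edge, some combination $ap_i+bp_j$ with $a,b>0$ has negative
square, so $\langle p_i,p_j\rangle<-(a^2+b^2)/2ab\leq -1$. The {\bf length} of
the edge is the number $\ell_{ij}>0$ with
$\cosh\ell_{ij}=-\langle p_i,p_j\rangle$. The plane spanned by $p_i,p_j$ is
Lorentzian, so its orthogonal complement $\Pi_{ij}$ is Euclidean. The
{\bf dihedral angle} $\theta_{ij}\in(0,\pi)$ of a simplex $ijkl$ is the angle
between the orthogonal projections of $p_k$ and $p_l$ on $\Pi_{ij}$. The
{\bf total angle} at an edge is the sum of the dihedral angles there.

A {\bf deformation} moves the $p_i$ smoothly on the quadric
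$\langle p,p\rangle=1$. A dot denotes the derivative at time $0$, and a
quantity is {\bf stationary} if this derivative vanishes. The next statement is
a common form of the two hyperbolic rigidity theorems of \cite{rcnp}.

\begin{thmC}
Deform a hyperideal triangulation so that, at each boundary edge, either the
length or the total angle is stationary. Then the lengths of all its edges are
stationary.
\end{thmC}

Theorem C comes from adding up, over all simplices, the inequality
$\sum\dot\ell_{ij}\dot\theta_{ij}\geq 0$. This inequality is the infinitesimal
form of the concavity of the volume of hyperideal simplices, and it is where
the difficulty lies. The proof in \cite{hphm,rcnp}, and the shorter account of
Luo \cite[\S 2.1]{luo-flow}, go by continuity. The Schl\"afli formula shows
that the matrix $\partial\ell/\partial\theta$ is symmetric. The classification
of Bao and Bonahon \cite{BB} shows that the space of hyperideal simplices is
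connected and parametrized by the angles. The signature, which is then
constant, is found by a separate computation at a regular simplex, done with
Maple in \cite{hphm}. Section 2 replaces all of this by a direct calculation on
the given simplex. No volume appears, and none of these results is used.

Several ingredients are borrowed. The passage to hyperideal simplices and the
way of triangulating the cells are those of \cite{rcnp}. Formula
(\ref{eq:pogo}) is Pogorelov's transformation \cite{Po} in homogeneous
coordinates, see \cite{SW,izmestiev}. Adding the Jacobians of the simplices, as
in section 3, is the method of \cite{luo-flow,IS}. Explicit formulas for
$\partial\theta/\partial\ell$ and its inverse were given by Luo
\cite{luo-schlafli}, Guo \cite{guo}, and Kolpakov and Murakami \cite{KM}, and
the determinant is computed for spherical simplices in
\cite[Appendix B.4]{KS}. We rederive what we need. The step that we have not
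found in the literature is the proof of positivity, lemma \ref{lm:positive}.

\section{Triangulations and the Pogorelov transformation}

Here we reduce theorem B to theorem C. Two remarks of affine geometry come
first.

\begin{lemma} \label{lm:triangulate}
A cellulation whose vertices lie outside $\overline B$, and whose edges meet
$B$, can be subdivided into a hyperideal triangulation with the same vertices.
\end{lemma}

\begin{proof}
Order the vertices, and cut each 2-face by the diagonals from its first vertex.
Then cone each cell from its first vertex $w$ over the triangles in those of
its faces which do not contain $w$. A face containing $w$ has $w$ as its first
vertex, so the coning reproduces its triangulation. The triangulations of the
cells therefore fit together.

Let $x,y$ be two vertices of a cell. The convex cone $\bigcup_{t>0}t(B-x)$
contains the directions of the edges of the cell at $x$, hence it contains
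$y-x$. So the ray from $x$ through $y$ meets $B$, and likewise the ray from $y$
through $x$. The line $xy$ thus meets $B$ in an interval which intersects both
rays and contains neither $x$ nor $y$. This interval lies between $x$ and $y$.
\end{proof}

The second remark is needed because a flat part of $P$ may be triangulated
differently by $P$ and by the subdivision.

\begin{lemma} \label{lm:flat}
Let $v$ be an isometric deformation of $P$, and let $t$ be any triangle
contained in $P$. Then $(x_i-x_j)\cdot(v_i-v_j)=0$ for all vertices $x_i,x_j$
of $P$ which lie in $t$.
\end{lemma}

\begin{proof}
The faces of $P$ which overlap $t$ in positive area lie in its plane and cover
it. They are connected through common edges, as one sees by following generic
paths in $t$. On each of them, the component of $v$ along the plane is the
restriction of a planar Killing field. Two such fields which agree at two
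points are equal, so a single field serves for all these faces. The claim
follows, since $x_i$ and $x_j$ are among their vertices.
\end{proof}

\begin{proof}[Proof of theorem B assuming theorem C]
Enlarge the ellipsoid slightly, so that its interior meets the edges of the
cells. The substitution $x\mapsto Ax+b$, $v\mapsto (A^{\mathsf T})^{-1}v$, with
$A$ invertible, preserves the numbers $(x_i-x_j)\cdot(v_i-v_j)$ and sends
Killing fields to Killing fields. So we may assume that the ellipsoid is
$\overline B$. Let $\tau$ be the triangulation given by lemma
\ref{lm:triangulate}.

Given an isometric deformation $v$ of $P$, put
$\dot p_i=(v_i,\,x_i\cdot v_i)/r_i$. For all $i,j$,
\begin{equation} \label{eq:pogo}
r_ir_j\big(\langle \dot p_i,p_j\rangle+\langle p_i,\dot p_j\rangle\big)
=-(x_i-x_j)\cdot(v_i-v_j)~.
\end{equation}
Taking $i=j$ shows that the $\dot p_i$ are the velocities of a deformation of
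$\tau$. Taking an edge $ij$ shows that $\ell_{ij}$ is stationary exactly when
the Euclidean length is. By lemma \ref{lm:flat} this is the case for the
boundary edges of $\tau$, so by theorem C it is the case for all its edges.

On each simplex of $\tau$, the vectors $v_i$ extend to an affine vector field.
The symmetric part of its differential is a quadratic form which vanishes on
the six edges, so it is zero and the field is Killing. Two simplices with a
common face carry the same Killing field, because the two fields agree at three
non-collinear points. Since the interior of $\Omega$ is connected, any two
simplices are joined by a chain of common faces. Hence $v$ is the restriction
of one Killing field.
\end{proof}

\begin{remark}
One may also allow vertices of $P$ which are not vertices of any cell.
Subtracting a Killing field, we get $v=0$ at the vertices of $\tau$. At any
other vertex $x_i$, lemma \ref{lm:flat} shows that $v_i$ is orthogonal to each
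boundary triangle of $\tau$ containing $x_i$. So $v_i=0$ unless $P$ is planar
near $x_i$. That case has to be excluded, since moving such a vertex normally
is a non-trivial isometric deformation.
\end{remark}

\section{Hyperideal simplices}

This section compares the variations of the lengths and of the angles of a
single simplex $1234$ of a hyperideal triangulation. Throughout,
$\{i,j,k,l\}=\{1,2,3,4\}$, $c_{ij}=\cosh\ell_{ij}$ and
$s_{ij}=\sinh\ell_{ij}$. The Gram matrix $G$ of $p_1,\dots,p_4$ has entries
$G_{ii}=1$ and $G_{ij}=-c_{ij}$. These vectors are a basis of Minkowski space,
so $\det G<0$. We set $\Delta=\sqrt{-\det G}$.

\begin{lemma} \label{lm:jacobian}
In any deformation $\Delta\,\dot\ell=N\dot\theta$, where $N$ is the symmetric
$6\times 6$ matrix with entries
$$ N_{ij,ij}=c_{ik}c_{jl}+c_{il}c_{jk}+c_{ij}(c_{ik}c_{il}+c_{jk}c_{jl})~,
\qquad N_{ij,ik}=s_{ij}s_{ik}c_{il}~,\qquad N_{ij,kl}=-s_{ij}s_{kl}~. $$
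Moreover $\det N>0$.
\end{lemma}

\begin{proof}
The matrix $H=G^{-1}$ is the Gram matrix of the dual basis
$p_1^*,\dots,p_4^*$. The vectors $p_k^*,p_l^*$ form the basis of the Euclidean
plane $\Pi_{ij}$ dual to the projections of $p_k,p_l$, so the angle between
them is $\pi-\theta_{ij}$. Jacobi's identity for complementary minors gives
$H_{kk}H_{ll}-H_{kl}^2=(1-c_{ij}^2)/\det G$. Thus the $H_{kk}$ are positive,
and
\begin{equation} \label{eq:angles}
\sqrt{H_{kk}H_{ll}}\,\cos\theta_{ij}=-H_{kl}~,\qquad
\sqrt{H_{kk}H_{ll}}\,\sin\theta_{ij}=s_{ij}/\Delta~.
\end{equation}

Let $A$ be $G$ or $H$. Every symmetric $4\times 4$ matrix $X$ can be written
uniquely as $X=[X]_A+DA+AD$, where $D$ is diagonal and $[X]_A$ has zero
diagonal:
\begin{equation} \label{eq:split}
D_{ii}=\frac{X_{ii}}{2A_{ii}}~,\qquad
([X]_A)_{ij}=X_{ij}-(D_{ii}+D_{jj})A_{ij}~.
\end{equation}
The change of coordinates $X\mapsto([X]_A,D)$ is triangular with positive
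diagonal coefficients. Now the map $L:X\mapsto GXG$ sends $DH+HD$ to $DG+GD$.
So, in the coordinates given by $H$ at the source and by $G$ at the target, $L$
is block triangular. Its diagonal blocks are the identity on $D$ and the map
$$ \Phi:K\longmapsto [GKG]_G $$
on symmetric matrices with zero diagonal. The eigenvalues of $L$ are the
products $\lambda_a\lambda_b$, $a\leq b$, of those of $G$, so
$\det L=(\det G)^5<0$. Therefore $\det\Phi<0$.

Given a deformation, take $K=[\dot H]_H$. Since $L(\dot H)=-\dot G$ has zero
diagonal, $\Phi(K)=-\dot G$. Differentiating
$H_{kl}/\sqrt{H_{kk}H_{ll}}=-\cos\theta_{ij}$ and using (\ref{eq:angles}), we
obtain
$$ K_{kl}=s_{ij}\dot\theta_{ij}/\Delta~,\qquad
\Phi(K)_{ij}=s_{ij}\dot\ell_{ij}~. $$
Thus $\Delta\,\dot\ell=N\dot\theta$ with $N=S^{-1}\Phi\,\sigma S$, where $S$ is
the diagonal matrix of the $s_{ij}$ and $\sigma$ exchanges opposite edges. As
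$\sigma$ is a product of three transpositions, $\det N=-\det\Phi>0$.

It remains to read off the entries. By (\ref{eq:split}), the coefficient of
$K_{mn}$ ($m<n$) in $\Phi(K)_{12}$ is
$$ G_{1m}G_{2n}+G_{1n}G_{2m}+c_{12}(G_{1m}G_{1n}+G_{2m}G_{2n})~. $$
For $mn=34$ this is $c_{13}c_{24}+c_{14}c_{23}+c_{12}(c_{13}c_{14}+c_{23}c_{24})$,
for $mn=13$ it is $s_{12}^2c_{23}$, and for $mn=12$ it is $-s_{12}^2$. These
give $N_{12,12}$, $N_{12,24}$ and $N_{12,34}$ respectively. The other entries
follow by renumbering the vertices.
\end{proof}

\begin{lemma} \label{lm:positive}
The matrix $N$ is positive definite.
\end{lemma}

\begin{proof}
Put $w_i=c_{ij}c_{ik}c_{il}$, so that
$N_{ij,ij}=c_{ik}c_{jl}+c_{il}c_{jk}+w_i+w_j$. Completing one square at each
vertex absorbs all the terms which involve two adjacent edges. For
$u=(u_{ij})\in\R^6$,
$$ u^{\mathsf T}Nu=\sum_i w_i\Big(\sum_{j\neq i}\frac{s_{ij}}{c_{ij}}\,u_{ij}\Big)^2
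+\sum_{i<j}\Big(c_{ik}c_{jl}+c_{il}c_{jk}+\frac{w_i+w_j}{c_{ij}^2}\Big)u_{ij}^2
-2\sum_{ij|kl}s_{ij}s_{kl}\,u_{ij}u_{kl}~, $$
where the last sum runs over the three pairs of opposite edges. Number the
vertices so that $\alpha$ is the largest of
$$ \alpha=c_{12}c_{34}~,\qquad \beta=c_{13}c_{24}~,\qquad
\gamma=c_{14}c_{23}~. $$
Discard the terms containing the $w_i$, which are non-negative, and use
$2s_{ij}s_{kl}|u_{ij}u_{kl}|\leq c_{ij}c_{kl}(u_{ij}^2+u_{kl}^2)$. On the
hyperplane $u_{12}=0$ this gives
$$ u^{\mathsf T}Nu\geq(\beta+\gamma)\,u_{34}^2
+(\alpha+\gamma-\beta)(u_{13}^2+u_{24}^2)
+(\alpha+\beta-\gamma)(u_{14}^2+u_{23}^2)~. $$
The three coefficients are positive, so $N$ has at least five positive
eigenvalues. Since $\det N>0$, the sixth is positive too.
\end{proof}

\section{Edge lengths and dihedral angles}

We now add up the contributions of the simplices. Write $\Theta_e$ for the
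total angle at an edge $e$.

\begin{proof}[Proof of theorem C]
An edge $e=ij$ which is not a boundary edge is surrounded by a cycle of
simplices $ijk_ak_{a+1}$, with $a$ taken modulo their number. Consecutive
simplices lie on opposite sides of their common face, so the determinants
$\det(p_i,p_j,p_{k_a},p_{k_{a+1}})$ all have the same sign. This remains true
for small times. The projections of the $p_{k_a}$ on $\Pi_{ij}$ therefore turn
in one direction, through the dihedral angles at $e$, and return to their
starting point. So $\Theta_e$ stays a multiple of $2\pi$, and
$\dot\Theta_e=0$.

Together with the hypothesis on the boundary edges, this shows that
$\dot\ell_e\dot\Theta_e=0$ for every edge $e$. Marking with an index $T$ the
objects attached to a simplex $T$, we get from lemma \ref{lm:jacobian}
$$ 0=\sum_e\dot\ell_e\dot\Theta_e
=\sum_T\sum_{e\subset T}\dot\ell_e\,\dot\theta_{T,e}
=\sum_T\frac{1}{\Delta_T}\,\dot\theta_T^{\mathsf T}N_T\,\dot\theta_T~. $$
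By lemma \ref{lm:positive}, $\dot\theta_T=0$ for every $T$. Then lemma
\ref{lm:jacobian} gives $\dot\ell_e=0$ for every $e$.
\end{proof}

The topology of $P$ entered only through the connectedness of the interior of
$\Omega$. The same proof therefore gives theorems A and B for closed connected
polyhedral surfaces of any genus.

\end{document}
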